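\documentclass[reqno,oneside]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}

\title[Phase-field approximation with non-interpenetration]{Phase-field approximation of brittle fracture\\ with non-interpenetration in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

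\begin{document}

\begin{abstract}
We prove that the phase-field model of Amor, Marigo, and Maurini $\Gamma$-converges to the Griffith energy of linearized elasticity with a non-interpenetration constraint. The result holds in every dimension $d\ge2$, for displacements subject to a uniform bound, and with Dirichlet conditions. It extends the planar theorem of Chambolle, Conti, and Francfort, and rests on a density result that preserves both the constraint and the bound. We also show that the bound cannot be dropped: without it, for $d\ge3$ and small residual stiffness, the model converges to the Griffith energy with no constraint.
\end{abstract}
\maketitle

\section{Introduction}

In the variational theory of brittle fracture, which goes back to {\sc Griffith} \cite{Gri} and to {\sc Francfort and Marigo} \cite{FM}, a displacement $u$ with jump set $J_u$ has the energy
\begin{equation}\label{griffith}
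\int_\Omega Q(e(u))\dx+\hd(J_u),
\end{equation}
where $Q$ is a positive definite quadratic form of the linear strain $e(u)$. This energy is even in $u$, so a crack whose lips overlap costs as much as one that opens. In the small-strain regime, overlapping is excluded by the \emph{non-interpenetration condition}
\begin{equation}\label{contact}
[u]\cdot\nu_u\ge0\qquad\hd\text{-a.e.\ on }J_u .
\end{equation}
This paper concerns the approximation of \eqref{griffith}--\eqref{contact} by elliptic functionals. We first review what is known.

\textbf{Approximation of the Griffith functional:} The phase-field functionals of {\sc Ambrosio and Tortorelli} \cite{AT} were brought to fracture in \cite{BFM}. Their $\Gamma$-convergence to \eqref{griffith} was proved by {\sc Chambolle} \cite{Cha} for bounded displacements, and then in \cite{Iur,CC} in the space $GSBD$ of \cite{DM}. Adaptive finite elements give another approximation in the plane \cite{BB}. Crack evolutions have been approximated by phase fields \cite{Gia}, by adaptive finite elements \cite{CFS}, and recently by eigendeformations \cite{DF}. None of these results includes \eqref{contact}.

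\textbf{Models with unilateral contact:} {\sc Amor, Marigo, and Maurini} \cite{AMM} proposed to let the phase field degrade only shear and expansion, while the material keeps its resistance to compression. Their model is now a standard tool in computations. {\sc Chambolle, Conti, and Francfort} \cite{CCF} showed that it $\Gamma$-converges to \eqref{griffith}--\eqref{contact} in dimension two, for uniformly bounded displacements. This is the work closest to ours. To our knowledge, the problem has remained open for $d\ge3$, and so in the physical dimension. The difficulty is the upper bound: the density theorems of \cite{Cha,Iur,CC} create small new cracks, and these need not satisfy \eqref{contact}.

\textbf{The present paper:} We prove the $\Gamma$-convergence in every dimension, and we allow for Dirichlet conditions (Theorem~\ref{thm:main}). The main step is to approximate every bounded displacement satisfying \eqref{contact} by displacements with closed, piecewise $C^1$ cracks which again satisfy \eqref{contact} and obey the same bound (Theorem~\ref{thm:density}). We then show that the bound is not a technical device. If it is removed, $d\ge3$, and the residual stiffness is $o(\eps^3)$, then the constraint disappears in the limit (Theorem~\ref{thm:unbounded}). A loss of non-interpenetration in a different limit passage was observed in \cite{ADF}. Our results are static, and we do not treat evolutions.

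\textbf{Proof strategy:} Our construction resembles the \emph{void modification} of {\sc Crismale, Friedrich, and Seutter} \cite{CFS}. There the damaged region is regarded as a void. Its parts are healed whenever a Korn-type extension is available, and the remaining ones are counted and shown to cost little surface energy. We also heal and count, with the Korn inequality of {\sc Cagnetti, Chambolle, and Scardia} \cite{CCS} in place of the planar arguments of \cite{CFS}. Three new issues arise.

(1) Healing destroys volume flux. For $d\ge3$, a void of small perimeter can be a long needle whose content slides along its axis. If the needle is healed, the material that it carried away piles up at one end and violates \eqref{contact}. We therefore record the flux of the void through the faces of a grid, and carry it through a finite network of straight \emph{pipes}. By the isoperimetric inequality on the faces, the pipes have no more area than a multiple of the perimeter of the void. The use of a generic grid is borrowed from the deformation theorem of {\sc Federer and Fleming} \cite{FF}.

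(2) The bound on the displacement must be kept. We make the pipes wide, so that their content moves slowly, and we use local averages where healing is impossible. The result is uniformly close to a mollification of $u$, with a kernel that we may prescribe (Theorem~\ref{thm:void}).

(3) The surface energy must be recovered with constant one. As in \cite{Cha}, we treat the two sides of the main part of the crack separately and shift them towards each other. For a kernel that is very flat along the crack, the divergence inequality satisfied by $u$ shows that the resulting overlap is uniformly small. A slight opening of the crack removes it.

\textbf{Organization of the paper:} Section~\ref{sec:setting} contains the model and the statements, and derives the $\Gamma$-convergence from the density theorem. The void modification is proved in Section~\ref{sec:void} and the density theorem in Section~\ref{sec:density}. Section~\ref{sec:unbounded} deals with unbounded displacements.

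\textbf{Notation:} We write $|E|$ for the Lebesgue measure of $E$, $\Per(E;U)$ for its perimeter in $U$, $\Per(E)=\Per(E;\R^d)$, and $t^\pm=\max\{\pm t,0\}$. For $BV$ and $(G)SBD$ functions we refer to \cite{AFP,BCDM,DM}. The exponent in $(G)SBD^2$ means that $e(u)\in L^2$ and $\hd(J_u)<\infty$. For $u\in SBD(U)$,
\[
\Div u=\tr e(u)\,\mathcal L^d+\Div^su,\qquad \Div^su:=[u]\cdot\nu_u\,\hd\mres J_u .
\]
We set
\[
\A(U):=\{u\in SBD^2(U)\cap L^\infty(U;\R^d)\colon \Div^su\ge0\}.
\]
This class is closed under sums and under multiplication by nonnegative Lipschitz functions. Inclusions of jump sets hold up to $\hd$-null sets. A set $\Sigma$ is \emph{elementary} if it is a finite union of compact subsets of $C^1$ hypersurfaces. In this case, by \cite[3.2.39]{Fed},
\begin{equation}\label{minkowski}
\lim_{r\to0}\frac{|\{\dist(\cdot,\Sigma)<r\}|}{2r}=\hd(\Sigma).
\end{equation}
A \emph{rigid motion} is an affine map $a$ with $e(a)=0$. Finally, $\varrho_\tau$ is a standard mollifier supported in the ball of radius $\tau$.

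\section{Phase-field approximation with contact: The displacement-void approach}\label{sec:setting}

\subsection{Setting and main results}
Let $d\ge2$ and let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz domains. Dirichlet conditions are imposed on $\Omega'\sm\ol\Omega$, whose closure we call $N$. We assume that each point of $\ol{\Omega'}$ has an open neighborhood $O$ and a vector $\xi$ such that
\begin{equation}\label{transversal}
(O\cap\ol{\Omega'})+s\xi\subset\Omega',\qquad (O\cap N)+s\xi\subset\Omega'\sm\ol\Omega\qquad\text{for all small }s>0 .
\end{equation}
This is automatic if $\Omega'=\Omega$ (no Dirichlet condition) or $\Omega\subset\subset\Omega'$ (Dirichlet condition on all of $\partial\Omega$). It also holds for a cylinder loaded at its two ends. We fix $M>0$ and a Lipschitz datum $g\colon\R^d\to\R^d$ with $\|g\|_\infty<M$.

Let $Q$ be a positive definite quadratic form on symmetric matrices, and let $\kappa>0$ be such that
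\[
Q^-(A):=\kappa\big((\tr A)^-\big)^2\le Q(A).
\]
Put $Q^+:=Q-Q^-$. The model of \cite{AMM} corresponds to $Q(A)=\mu|A^{\rm dev}|^2+\kappa(\tr A)^2$. Given $\eta_\eps\ge0$ with $\eta_\eps/\eps\to0$, we define
\begin{equation}\label{AMM}
F_\eps(u,v):=\int_\Omega\Big((\eta_\eps+v^2)\,Q^+(e(u))+Q^-(e(u))+\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2\Big)\dx
\end{equation}
if $u\in H^1(\Omega';\R^d)$, $|u|\le M$, $v\in H^1(\Omega';[0,1])$, and $(u,v)=(g,1)$ on $\Omega'\sm\ol\Omega$. Otherwise $F_\eps:=+\infty$. The limit functional is
\[
F(u,v):=\int_\Omega Q(e(u))\dx+\hd(J_u)
\]
if $u\in\A(\Omega')$, $|u|\le M$, $u=g$ on $\Omega'\sm\ol\Omega$, and $v\equiv1$, and $F:=+\infty$ otherwise. Note that $J_u$ includes the cracks along $\partial\Omega\cap\Omega'$.

\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
As $\eps\to0$, the functionals $F_\eps$ $\Gamma$-converge to $F$ in $L^1(\Omega';\R^d)\times L^1(\Omega')$, and sequences with bounded energy are precompact. In particular, $\inf F_\eps\to\min F$, and almost minimizers of $F_\eps$ converge, up to subsequences, to minimizers of $F$.
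\end{theorem}

\begin{theorem}[Loss of the constraint]\label{thm:unbounded}
Let $d\ge3$, $\Omega'=\Omega$, and $\eta_\eps/\eps^3\to0$. Remove the condition $|u|\le M$ from the definition of $F_\eps$. Then the $\Gamma$-limit of $F_\eps$ with respect to convergence in measure equals \eqref{griffith} for all $u\in GSBD^2(\Omega)$ and $v\equiv1$, and is $+\infty$ otherwise.
\end{theorem}

\subsection{Modification of voids and density}
The next result is the main tool of the paper. Let $K=\prod_{i=1}^d(-k_i,k_i)$ be a box, and let $\rho\in C_c^\infty(K)$ be even and nonnegative with $\int\rho=1$. We write $\rho_\lambda:=\lambda^{-d}\rho(\cdot/\lambda)$ and, for $U$ open,
\[
U^{j}_\lambda:=\{x\colon x+j\lambda\ol K\subset U\}.
\]

\begin{theorem}[Void modification]\label{thm:void}
For all $M,\beta>0$ there is $C_*=C_*(K,\rho,M,\beta)$ with the following property. Let $U$ be open and bounded, and let $u\in\A(U)$ with $|u|\le M$. Then for $\lambda>0$ there are $u_\lambda\in\A(U^6_\lambda)$ and elementary sets $\Sigma_\lambda\supset J_{u_\lambda}$ such that
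\begin{gather}
|u_\lambda-u*\rho_\lambda|\le\beta\quad\text{a.e.\ in }U^6_\lambda,\label{void1}\\
\limsup_{\lambda\to0}\hd(\Sigma_\lambda)\le C_*\,\hd(J_u),\label{void2}\\
\lim_{\lambda\to0}\Big(\|u_\lambda-u\|_{L^2(U^6_\lambda)}+\|e(u_\lambda)-e(u)\|_{L^2(U^6_\lambda)}\Big)=0 .\label{void3}
\end{gather}
\end{theorem}

The factor $C_*$ in \eqref{void2} is removed in the following consequence.

\begin{theorem}[Density]\label{thm:density}
Let $F(u,1)<\infty$. There are open sets $\Omega_k\supset\ol{\Omega'}$, functions $u_k\in\A(\Omega_k)$, and elementary sets $\Sigma_k\supset J_{u_k}$ such that $\|u_k\|_\infty<M$, $u_k=g$ near $N$, $\Sigma_k\cap N=\emptyset$, and
\[
u_k\to u\ \text{ and }\ e(u_k)\to e(u)\ \text{ in }L^2(\Omega'),\qquad\limsup_{k\to\infty}\hd(\Sigma_k)\le\hd(J_u).
\]
\end{theorem}

These theorems are proved in Sections~\ref{sec:void} and \ref{sec:density}. We first show how they give Theorem~\ref{thm:main}.

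\subsection{$\Gamma$-convergence}\label{sec:gamma}
The lower bound is known in substance \cite{Cha,CCF}. We derive it, as in \cite{CFS}, from the following result on voids \cite[Theorems~3.5 and 5.1]{CF}. Let $u_n\in H^1(\Omega';\R^d)$ converge to $u$ in measure, and let $V_n\subset\Omega'$ satisfy $|V_n|\to0$ and $\sup_n\big(\|e(u_n)\|_{L^2(\Omega'\sm V_n)}+\Per(V_n;\Omega')\big)<\infty$. Then $u\in GSBD^2(\Omega')$, and
\begin{equation}\label{voidlsc}
\chi_{\Omega'\sm V_n}e(u_n)\rightharpoonup e(u)\ \text{ in }L^2,\qquad 2\hd(J_u)\le\liminf_{n\to\infty}\Per(V_n;\Omega').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Compactness and lower bound.} Let $F_\eps(u_\eps,v_\eps)\le C$. Then $v_\eps\to1$ in $L^2$, and the voids $V_\eps^t:=\{v_\eps\le t\}$ have vanishing volume for each $t<1$. By Young's inequality and the coarea formula,
\begin{equation}\label{lower}
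F_\eps(u_\eps,v_\eps)\ge\int_\Omega v_\eps^2\,Q(e(u_\eps))\dx+\int_0^1(1-t)\Per(V^t_\eps;\Omega')\,\mathrm dt .
\end{equation}
Choose $t_\eps\in(\frac14,\frac12)$ such that the sets $V_\eps:=V_\eps^{t_\eps}$ have bounded perimeter. The functions $u_\eps\chi_{\Omega'\sm V_\eps}$ are uniformly bounded, and so are their strains in $L^2$ and the areas of their jump sets. By the compactness theorem in $SBD$ \cite[Theorem~1.1]{BCDM}, a subsequence of $u_\eps$ converges in $L^1$ to some $u\in SBD^2(\Omega')$. Clearly $|u|\le M$ and $u=g$ on $\Omega'\sm\ol\Omega$.

By \eqref{voidlsc}, $v_\eps\chi_{\Omega'\sm V_\eps}e(u_\eps)\rightharpoonup e(u)$ in $L^2$, which bounds the first term of \eqref{lower} from below. Again by \eqref{voidlsc}, $\liminf_\eps\Per(V_\eps^t;\Omega')\ge2\hd(J_u)$ for every $t\in(0,1)$. Fatou's lemma gives
\begin{equation}\label{liminf}
\liminf_{\eps\to0}F_\eps(u_\eps,v_\eps)\ge\int_\Omega Q(e(u))\dx+\hd(J_u).
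\end{equation}
Finally, $(\Div u_\eps)^-$ is bounded in $L^2(\Omega')$. Hence $\Div u$ is bounded from below by an $L^2$ function, and so $\Div^su\ge0$.

\emph{Step 2: Upper bound.} The $\Gamma$-limsup is lower semicontinuous. It therefore suffices to take one of the pairs $(u,\Sigma)=(u_k,\Sigma_k)$ of Theorem~\ref{thm:density}, and to bound the $\Gamma$-limsup at $(u,1)$ by $\int_\Omega Q(e(u))\dx+\hd(\Sigma)$. Choose $\tau=\tau_\eps>0$ with $\tau/\eps\to0$ and $\eta_\eps/\tau\to0$. Set
\[
u_\eps:=g+(u-g)*\varrho_\tau,\qquad v_\eps:=\min\big\{1,(1+\eps)(1-e^{-s_\eps/2})\big\},\qquad s_\eps:=\frac{(\dist(\cdot,\Sigma)-\tau)^+}{\eps}.
\]
For small $\eps$ this pair is admissible in \eqref{AMM}, and it converges to $(u,1)$. The last two terms of the integrand in \eqref{AMM} add up to at most $(1+\eps)^2e^{-s_\eps}/(2\eps)$. Moreover,
\[
\frac1{2\eps}\int_\Omega e^{-s_\eps}\dx=\int_0^\infty e^{-r}\,\frac{|\Omega\cap\{\dist(\cdot,\Sigma)<\tau+\eps r\}|}{2\eps}\,\mathrm dr .
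\]
By \eqref{minkowski} and dominated convergence, the limsup of this quantity is at most $\hd(\Sigma)$.

Let $f_\eps:=e(g)+(e(u)-e(g))*\varrho_\tau$, so that $f_\eps\to e(u)$ in $L^2(\Omega)$. Outside $T_\eps:=\{\dist(\cdot,\Sigma)\le\tau\}$ we have $e(u_\eps)=f_\eps$, and the bulk density is at most $(1+\eta_\eps)Q(f_\eps)$. On $T_\eps$ we have $v_\eps=0$ and $|\nabla u_\eps|\le C/\tau$. Also $\Div u_\eps\ge\tr f_\eps$, because $\Div^su\ge0$. Since $|T_\eps|\le C\tau$, the bulk energy in $T_\eps$ is at most
\begin{equation}\label{core}
C\,\frac{\eta_\eps}{\tau}+C\int_{T_\eps\cap\Omega}|f_\eps|^2\dx\to0 .
\end{equation}
This proves the upper bound. The statement on minimizers is a standard consequence.
\end{proof}

\section{Void modification: Proof of Theorem~\ref{thm:void}}\label{sec:void}

Throughout this section, $C$ denotes constants that depend only on $d$, $K$, $\rho$, and $M$. Constants $C_\alpha$ may also depend on a small parameter $\alpha\in(0,\frac12)$, which will be fixed at the end in terms of $\beta$.

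\subsection{Preparations}
We state three lemmas, whose proofs are given in Section~\ref{sec:lemmas}. The first one heals a small void. It is formulated with the measure
\[
\mu_\lambda:=\hd\mres J_u+\lambda|e(u)|^2\mathcal L^d .
\]

\begin{lemma}[Healing of boxes]\label{lem:heal}
Let $B$ be a translate of $3\lambda K$, and let $u\in SBD^2(B)$ with $\mu_\lambda(B)\le\lambda^{d-1}$. Let $\bar e$ be the mean of $e(u)$ on $B$, and put $E:=\|e(u)-\bar e\|_{L^2(B)}$. Then there are an affine map $a$ with $e(a)=\bar e$, a function $v\in H^1(B;\R^d)$, and a set $\omega\subset B$ such that $v=u$ on $B\sm\omega$, $|v-a|\le2\alpha$ on $B$, and
\[
\|\nabla(v-a)\|_{L^2(B)}+\lambda^{-1}\|v-a\|_{L^2(B)}\le CE,\qquad \Per(\omega)+\lambda^{-1}|\omega|\le C\alpha^{-2}\mu_\lambda(B).
\]
\end{lemma}

The other two lemmas concern a grid of half-open \emph{cells} $P=x_P+[0,h)^d$. The \emph{lower faces} of $P$ are the $d$ faces through $x_P$. For $0<t\le h$, we denote by $\pi^t_P$ the uniform probability measure on $x_P+[0,t]^{d-1}\times\{0\}$. A field is \emph{simple} if it is a finite sum of constant vectors times characteristic functions of bounded polytopes. Its \emph{area} is the total perimeter of these polytopes.

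\begin{lemma}[Pipes]\label{lem:pipes}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item Let $P,P'$ share a face, and let $0<\sigma\le t,t'\le h$. There is a simple field $Y$, supported within distance $Ch$ of $P$, with
\[
\Div Y=\pi^t_P-\pi^{t'}_{P'},\qquad|Y|\le C\sigma^{1-d},
\]
and with area at most $C(h\sigma^{d-2}+t^{d-1}+t'^{\,d-1})$. The volume of its support is at most $Ch$ times this bound.
\item For each lower face $F$ of $P$ there is a simple field $X$, supported in $\ol P$, with $|X|\le1$, area at most $Ch^{d-1}$, and $\Div X=\hd\mres F-h^{d-1}\pi^h_P$.
\item There is a field $S$, affine on the cube $x_P+(0,t)^d$ and zero elsewhere, with $|S|\le t^{1-d}$, $\Div^sS=\pi^t_P$, and $\|e(S)\|_{L^2}^2=t^{-d}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Constant normal trace]\label{lem:trace}
Let $F$ be a face of $P$ with center $x_F$ and outer normal $n$. Let $v\in H^1\cap L^\infty(P;\R^d)$, and let $a$ be a rigid motion. There is $y\in SBD^2(P)$, whose jump set lies in an elementary set of area at most $Ch^{d-1}$, such that $\Div^sy=0$ in the interior of $P$, the normal trace of $y$ vanishes on $\partial P\sm F$, and
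\begin{gather*}
(v+y)\cdot n=a(x_F)\cdot n\ \text{ on }F,\qquad |y|\le\|v-a\|_{L^\infty(P)}+Ch|\nabla a|,\\
\|e(y)\|_{L^2(P)}\le C\big(\|\nabla(v-a)\|_{L^2(P)}+h^{-1}\|v-a\|_{L^2(P)}\big).
\end{gather*}
\end{lemma}

We also use the following elementary fact. If $a$ is affine and $G$ is a subset of a box $B$ with $|G|\ge c|B|$, then
\begin{equation}\label{affine}
\|a\|_{L^\infty(B)}\le C(c,d)\,|G|^{-1}\int_G|a|\dx .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:void}}
Set $w:=u*\rho_\lambda$, $h:=\alpha\lambda$, and $L:=\lambda/\alpha$. We take $\alpha$ so small that $h$ is much smaller than the sides of $\lambda K$, and $L>\operatorname{diam}(\lambda K)$. Note that $|\nabla w|\le C/\lambda$.

\textbf{Modification 1: Healing.} Consider the points $z\in\lambda\prod_i(k_i\Z)$ for which $B_z:=z+3\lambda K\subset U$. We call $z$ \emph{good} if $\mu_\lambda(B_z)\le\gamma\lambda^{d-1}$, where $\gamma=\gamma(\alpha)\in(0,1)$ is chosen below. Let $D$ be the set of the other points. Since the boxes have bounded overlap,
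\begin{equation}\label{count}
\#D\le C\gamma^{-1}\lambda^{1-d}\mu_\lambda(U),\qquad\text{and}\qquad\mu_\lambda(U)\to\hd(J_u)\ \text{ as }\lambda\to0 .
\end{equation}
For good $z$, let $a_z,v_z,\omega_z,E_z$ be given by Lemma~\ref{lem:heal} on $B_z$. Approximating $e(u)$ in $L^2$ by continuous functions, we see that $\sum_zE_z^2\to0$. The \emph{void} $\omega:=\bigcup_z\omega_z$ satisfies
\begin{equation}\label{omega}
\Per(\omega)+\lambda^{-1}|\omega|\le C_\alpha\,\mu_\lambda(U).
\end{equation}
Almost every section of $\omega_z$ by a coordinate hyperplane has area at most $\Per(\omega_z)\le C\alpha^{-2}\gamma\lambda^{d-1}$. We can thus fix $\gamma$ so small that $|\omega_z|\le\alpha\lambda^d$ and that, for almost every translate of the grid of side $h$,
\begin{equation}\label{sparse}
|\omega\cap P|\le\alpha h^d,\qquad\hd(\omega\cap F)\le\alpha h^{d-1}\qquad\text{for all cells $P$ and faces $F$.}
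\end{equation}

On $B_z\sm\omega_z$ we have $|u-a_z|\le2\alpha$. By \eqref{affine}, this gives $|a_z|+\lambda|\nabla a_z|\le C$ on $B_z$. As $\rho$ is even, $a_z*\rho_\lambda=a_z$, and therefore $|w-a_z|\le C\alpha$ on $z+\lambda K$. Suppose that $z,z'$ are good and that $z+\lambda K$ meets $z'+\lambda K$. Then $v_z=v_{z'}$ on at least half of $B_z\cap B_{z'}$, and \eqref{affine} yields
\[
\|a_z-a_{z'}\|_{L^\infty(B_z)}\le C\alpha,\qquad\|a_z-a_{z'}\|_{L^2(B_z)}\le C\lambda(E_z+E_{z'}).
\]
Let $(\varphi_z)$ be a partition of unity subordinate to the boxes $z+\lambda K$, with $|\nabla\varphi_z|\le C/\lambda$. On the open set $G:=\{x\in U^4_\lambda\colon\dist(x,D)>L\}$ only good points contribute, and we define $v:=\sum_z\varphi_zv_z\in H^1(G;\R^d)$. Writing $v-a_z=\sum_{z'}\varphi_{z'}(v_{z'}-a_z)$, we obtain on $G_z:=G\cap(z+\lambda K)$
\begin{equation}\label{local}
|v-a_z|\le C\alpha,\qquad\|\nabla(v-a_z)\|_{L^2(G_z)}+\lambda^{-1}\|v-a_z\|_{L^2(G_z)}\le C\sum_{z'}E_{z'},
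\end{equation}
where $z'$ runs over $z$ and its good neighbors. Consequently,
\begin{equation}\label{healed}
v=u\ \text{ on }G\sm\omega,\qquad|v-w|\le C\alpha\ \text{ on }G,\qquad\|e(v)-e(u)\|_{L^2(G)}\to0 .
\end{equation}

\textbf{A field that records the flux.} Near $D$ we replace $u$ by $w$ without losing the lower bound on the divergence. Let $\zeta:=\min\{1,(2-\dist(\cdot,D)/L)^+\}$ and $f:=\nabla\zeta\cdot u$. On $U^1_\lambda$ define
\[
\tilde u:=(\zeta u)*\rho_\lambda+(1-\zeta)u+q,\qquad q(x):=\int_{\R^d}\int_0^1y\,f(x-sy)\,\rho_\lambda(y)\,\mathrm ds\,\mathrm dy .
\]
Then $\Div q=f-f*\rho_\lambda$, so that
\begin{equation}\label{divtilde}
\Div\tilde u=(\zeta\Div u)*\rho_\lambda+(1-\zeta)\Div u\ge-g_\lambda,\qquad g_\lambda:=|\tr e(u)|*\rho_\lambda+|\tr e(u)| .
\end{equation}
Since $\lambda|\nabla\zeta|\le\alpha$, we have $|\tilde u-\zeta w-(1-\zeta)u|\le C\alpha$. Also $\tilde u=u$ where $\dist(\cdot,D)\ge3L$. In $U^4_\lambda$, the set $\{\zeta<1\}$ lies in $G$. Hence \eqref{healed} and \eqref{sparse} give, for almost every translate of the grid and all faces $F\subset U^4_\lambda$,
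\begin{equation}\label{facemean}
\int_F|\tilde u-w|\,\mathrm d\hd\le C\alpha h^{d-1}.
\end{equation}

\textbf{Choice of the grid.} For almost every translate, $\Div\tilde u$ does not charge the faces, and the Gauss--Green formula holds for $\tilde u$ on all cells. This follows by mollification and Fubini's theorem. Let $p_F$ be the relative perimeter in $F$ of the section $\omega\cap F$. By slicing, the mean of $h\sum_Fp_F$ over all translates is at most $d\Per(\omega)$. We fix a translate for which all the above properties hold and
\begin{equation}\label{slices}
h\sum_Fp_F\le2d\Per(\omega).
\end{equation}
We use only the cells whose closures lie in $U^4_\lambda$. Each field added below is supported within distance $Ch$ of the cell or face to which it belongs. Terms that are undefined for lack of a neighboring cell therefore do not affect $U^6_\lambda$, and we omit them.

Let $Z$ be the union of the cells that meet $\{\dist(\cdot,D)\le3L\}$. A cell is \emph{marked} if its closure meets $\ol Z$, and \emph{free} otherwise. By \eqref{count},
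\begin{equation}\label{marked}
h^{d-1}\,\#\{\text{marked cells}\}\le C_\alpha\,\mu_\lambda(U).
\end{equation}
In particular, for any fixed $R$, the $R\lambda$-neighborhood of the marked cells has vanishing volume as $\lambda\to0$.

\textbf{Modification 2: Constant normal jumps.} Put $v_0:=w(x_P)$ on each cell $P\subset Z$, and $v_0:=v$ on the other cells. Let $F$ be a face that separates a cell $P\not\subset Z$ from a cell in $Z$. Choose $z$ with $P\subset G_z$. Let $a$ be the rigid motion with $a(x_F)=a_z(x_F)$ whose gradient is the skew part of $\nabla a_z$. As $h|\nabla a_z|\le C\alpha$, estimate \eqref{local} gives $|v-a|\le C\alpha$ on $P$. Let $y_F$ be the field of Lemma~\ref{lem:trace}, extended by zero, and set $v_1:=v_0+\sum_Fy_F$. Then
\begin{equation}\label{v1}
|v_1-w|\le C\alpha,\qquad\Div^sv_1=\sum_Fj_F\,\hd\mres F\quad\text{with constants }|j_F|\le C\alpha .
\end{equation}
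Here $j_F=0$ unless $F$ is a face of a cell in $Z$. By \eqref{local}, $\|e(y_F)\|_{L^2}$ is at most $C_\alpha$ times the $L^2$ norm of $e(u)$ on the $C\lambda$-neighborhood of $P$. These neighborhoods overlap at most $C_\alpha$ times, and their union has vanishing volume. Together with \eqref{healed}, this shows that
\begin{equation}\label{strain1}
\int|e(v_1)-e(u)|^2\dx\to0,\qquad\sum_{P\text{ marked}}\int_P\big(|e(v_1)|^2+g_\lambda^2\big)\dx\to0,
\end{equation}
where the first integral is over the union of the cells.

\textbf{The discrete flow.} A face $F$ with normal $e_i$ separates a cell $P^-_F$ from $P^+_F=P^-_F+he_i$. Let $v_1^-$ be the trace of $v_1$ from $P_F^-$, and set
\[
\Phi_F:=\int_F(\tilde u-v_1^-)\cdot e_i\,\mathrm d\hd,\qquad
c_P:=h^{d-1}\sum_{P^+_F=P}j_F+\sum_{P^-_F=P}\Phi_F-\sum_{P^+_F=P}\Phi_F .
\]
The Gauss--Green formula gives $c_P=\Div\tilde u(P)-\int_P\tr e(v_1)\dx$. On a free cell we have $\tilde u=u$ and $v_1=v$, and $e(u)=e(v)$ a.e.\ on $\{u=v\}$. Using $\Div^su\ge0$ on free cells and \eqref{divtilde} on marked cells, we get
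\begin{equation}\label{deficit}
c_P^-\le\begin{cases}\int_{P\cap\omega}|\tr e(u)-\tr e(v)|\dx&\text{if $P$ is free},\\[2pt]
\int_P\big(g_\lambda+|\tr e(v_1)|\big)\dx&\text{if $P$ is marked}.\end{cases}
\end{equation}
We now fix the widths of the pipes and of their junctions:
\begin{align*}
\sigma_F&:=\begin{cases}\big(\alpha^{-1}\hd(\omega\cap F)\big)^{1/(d-1)}&\text{if $F$ is a face of a free cell},\\ h&\text{otherwise},\end{cases}\\
t_P&:=\begin{cases}\max\big\{|\omega\cap P|^{1/d},\ \max_{F\subset\partial P}\sigma_F\big\}&\text{if $P$ is free},\\ h&\text{if $P$ is marked}.\end{cases}
\end{align*}
By \eqref{sparse}, $\sigma_F\le t_P\le h$ for $F\subset\partial P$. On a face of a free cell, $(\tilde u-v_1^-)\cdot e_i=(u-v)\cdot e_i$, which is bounded by $C$ and vanishes outside $\omega$. On the other faces we use \eqref{facemean} and \eqref{v1}. In both cases,
\begin{equation}\label{slow}
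|\Phi_F|\le C\alpha\,\sigma_F^{d-1},\qquad\text{and so}\qquad|c_P|\le C\alpha\,t_P^{d-1}.
\end{equation}
Faces with $\sigma_F=0$ and cells with $t_P=0$ contribute nothing, and are left out from now on.

For a face $F$ of a free cell, the relative isoperimetric inequality in $F$ and \eqref{sparse} give $\sigma_F^{d-2}\le C_\alpha p_F$. This includes $d=2$, where it says that $\omega\cap F$ has an endpoint inside $F$. Likewise, $|\omega\cap P|^{(d-1)/d}\le C\Per(\omega;\operatorname{int}P)$. From \eqref{omega}, \eqref{slices}, and \eqref{marked} we conclude that
\begin{equation}\label{area}
\sum_Fh\,\sigma_F^{d-2}+\sum_Pt_P^{d-1}\le C_\alpha\,\mu_\lambda(U).
\end{equation}

\textbf{Modification 3: Inserting the pipes.} Write $\pi_P:=\pi_P^{t_P}$. Lemma~\ref{lem:pipes} provides the following fields: $Y_F$ of width $\sigma_F$, with $\Div Y_F=\pi_{P_F^-}-\pi_{P_F^+}$; $X_F$ in the cell $P^+_F$, whenever $j_F\ne0$; and $S_P$ with $t=t_P$. If $j_F\neq0$, then $P_F^+$ is marked, so that $t_{P_F^+}=h$. Define
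\[
u_\lambda:=v_1-\sum_Fj_FX_F+\sum_F\Phi_FY_F+\sum_Pc_P^-S_P .
\]By \eqref{v1} and the definition of $c_P$, we have in $U^6_\lambda$
\[
\Div^su_\lambda=\sum_P(c_P+c_P^-)\,\pi_P\ge0 .
\]
Thus $u_\lambda\in\A(U^6_\lambda)$.

By \eqref{v1} and \eqref{slow}, each added term is bounded by $C\alpha$, and their supports overlap at most $C$ times. Hence $|u_\lambda-w|\le C\alpha$. As $C$ does not depend on $\alpha$, we can fix $\alpha$ such that \eqref{void1} holds.

Let $\Sigma_\lambda$ consist of the faces of the marked cells, the elementary sets of Lemma~\ref{lem:trace}, and the boundaries of the polytopes of Lemma~\ref{lem:pipes}. It is elementary and contains $J_{u_\lambda}$. By \eqref{marked} and \eqref{area}, $\hd(\Sigma_\lambda)\le C_\alpha\mu_\lambda(U)$, which gives \eqref{void2}.

Simple fields have no strain, and the fields $S_P$ have disjoint supports. Since $t_P^d\ge|\omega\cap P|$ on free cells, \eqref{deficit} and H\"older's inequality yield
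\[
\|e(u_\lambda)-e(v_1)\|^2_{L^2}\le\sum_P\frac{(c_P^-)^2}{t_P^d}\le C\int_G|e(u)-e(v)|^2\dx+C\sum_{P\text{ marked}}\int_P\big(g_\lambda^2+|e(v_1)|^2\big)\dx .
\]
The right-hand side tends to zero by \eqref{healed} and \eqref{strain1}. Finally, $u_\lambda$ is uniformly bounded, and it differs from $u$ only on $\omega$, on the marked cells, and on the supports of the added fields. By \eqref{omega}, \eqref{marked}, and \eqref{area}, these sets have total volume at most $C_\alpha\lambda\mu_\lambda(U)$. With \eqref{strain1}, this proves \eqref{void3}. \qed

\subsection{Proof of the lemmas}\label{sec:lemmas}
We rely on \cite[Theorems~1.1 and 1.2]{CCS}. For a box $B$ and $u\in GSBD^2(B)$, it provides $\hat\omega\subset B$ and $\hat v\in H^1(B;\R^d)$ with $\hat v=u$ on $B\sm\hat\omega$ and
\begin{equation}\label{ccs}
\Per(\hat\omega;B)+|\hat\omega|^{(d-1)/d}\le C\hd(J_u),\qquad\|e(\hat v)\|_{L^2(B)}\le C\|e(u)\|_{L^2(B)}.
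\end{equation}
The constant is invariant under translations and dilations of $B$.

\begin{proof}[Proof of Lemma~\ref{lem:heal}]
Apply \eqref{ccs} to $u-\bar ex$, add $\bar ex$ back, and use the inequalities of Korn and Poincar\'e. We obtain $\hat\omega$, an affine map $a$ with $e(a)=\bar e$, and $r\in H^1(B;\R^d)$ such that $a+r=u$ on $B\sm\hat\omega$ and $\|\nabla r\|_{L^2}+\lambda^{-1}\|r\|_{L^2}\le CE$. Since $\hd(J_u)\le\lambda^{d-1}$, we have $|\hat\omega|\le C\lambda\hd(J_u)$. Chebyshev's inequality gives $|\{|r|>\alpha\}|\le C\alpha^{-2}\lambda^2E^2$. By the coarea formula there is $s\in(\alpha,2\alpha)$ with
\[
\Per(\{|r|>s\};B)\le\frac1\alpha\int_{\{|r|>\alpha\}}|\nabla r|\dx\le C\alpha^{-2}\lambda E^2 .
\]
Let $T$ be the projection of $\R^d$ onto the closed ball of radius $s$, which is $1$-Lipschitz. Set $v:=a+T(r)$ and $\omega:=\hat\omega\cup\{|r|>s\}$. The claims follow from $\lambda E^2\le\mu_\lambda(B)$ and the trace inequality $\Per(\omega)\le C(\Per(\omega;B)+\lambda^{-1}|\omega|)$.
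\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pipes}]
(i) For a horizontal $(d-1)$-dimensional box $R$, let $\pi_R$ be the uniform probability measure on $R$. We use two moves. Each is a simple field with divergence $\pi_R-\pi_{R'}$.

\emph{Translation.} If $R'=R+b$ with $b_d>0$, take the vector $b/(b_d\hd(R))$ on the prism between $R$ and $R'$.

\emph{Narrowing.} Let $R=[0,t]\times R_0\times\{0\}$ and $R'=[0,\sigma]\times R_0\times\{t\}$. In the $(x_1,x_d)$-plane, take the vector $t^{-2}(\sigma-t,t)$ on the triangle with vertices $(0,0),(t,0),(\sigma,t)$. Take $(0,1/\sigma)$ on the triangle with vertices $(0,0),(\sigma,t),(0,t)$. These vectors are tangent to the two lateral sides of the resulting trapezoid. The flux through the bottom, through the common side, and through the top equals one. Multiply this field by $\chi_{R_0}/\mathcal H^{d-2}(R_0)$; for $d=2$ there is no factor $R_0$.

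Narrowing in each horizontal direction in turn, we move $\pi_P^t$ to the $(d-1)$-cube of side $\sigma$ with corner $x_P+(d-1)te_d$. This takes a field bounded by $C\sigma^{1-d}$ with area at most $Ct^{d-1}$. We then translate to the cube of side $\sigma$ with corner $x_P+(d+1)he_d$. Here $h\le b_d\le|b|\le Ch$, so the field is bounded by $C\sigma^{1-d}$ and has area at most $Ch\sigma^{d-2}$. In the same way we move $\pi^{t'}_{P'}$ to the same final cube. The difference of the two fields is $Y$.

(ii) Let $x_P=0$, and let $F$ have normal $e_i$. If $i=d$, take $X=0$. Otherwise take $X=e_i$ on $P\cap\{x_i<x_d\}$ and $X=-e_d$ on $P\cap\{x_i>x_d\}$.

(iii) With $x_P=0$, take $S=t^{1-d}(1-x_d/t)\,e_d$ on $(0,t)^d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Let $x_F=0$. Let $\psi$ be the affine function that equals one on $F$ and zero on the opposite face. The field $y_0:=\psi\,((v-a)\cdot n)\,n$ has normal trace $(v-a)\cdot n$ on $F$ and zero on the other faces.

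On $F$ we have $a(x)\cdot n=a(0)\cdot n+\sum_jA_jx_j$, where $j$ runs over the $d-1$ tangential directions and $|A_j|\le|\nabla a|$. Let $y_j$ be the rigid motion $A_j\big(x_jn-(x\cdot n)e_j\big)$ on the half-cylinder $P\cap\{x_j^2+(x\cdot n)^2<h^2/4\}$, and zero elsewhere. This field is tangent to the curved boundary and to the ends of the half-cylinder. Its normal trace on $F$ is $A_jx_j$. Then $y:=-y_0-\sum_jy_j$ has the required properties.
\end{proof}

\section{Density: Proof of Theorem~\ref{thm:density}}\label{sec:density}

\subsection{Approximation in the interior}

\begin{proposition}\label{prop:interior}
Let $U'\subset\subset U$ be open and bounded, $u\in\A(U)$, and $\beta>0$. There are $u_k\in\A(U')$ and elementary sets $\Sigma_k\supset J_{u_k}$ such that $\|u_k\|_\infty\le\|u\|_\infty+2\beta$, $u_k\to u$ and $e(u_k)\to e(u)$ in $L^2(U')$, and $\limsup_k\hd(\Sigma_k)\le\hd(J_u)$.
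\end{proposition}

\begin{proof}
In this proof $M:=\|u\|_\infty$, which we may assume positive, and $C_d$ denotes dimensional constants. Fix an even mollifier $\rho^0\in C_c^\infty((-1,1)^d)$. Let $C_0$ be the constant of Theorem~\ref{thm:void} for $(-1,1)^d$, $\rho^0$, $M$, and $\beta$. Fix $\delta>0$.

\emph{Step 1: The main part of the crack.} Since $J_u$ is rectifiable, there are finitely many disjoint compact sets $\Gamma_l\subset J_u$ such that $\Gamma:=\bigcup_l\Gamma_l$ satisfies $\hd(J_u\sm\Gamma)\le\delta$. We can arrange that each $\Gamma_l$ lies in the graph $G_l$ of a $C^1$ function of slope at most one over a hyperplane with unit normal $\xi_l$. Choose disjoint open neighborhoods $O_l\subset\subset U$ of $\Gamma_l$ with $\sum_l\hd(G_l\cap O_l)\le\hd(\Gamma)+\delta$. Let $\psi_l\in C_c^\infty(O_l;[0,1])$ equal one on an open set $O_l'\supset\Gamma_l$. With $G_l^+$ the region above $G_l$, define
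\[
\phi:=\sum_l\psi_l\,\chi_{G_l^+}\,\xi_l .
\]
Then $\phi\in\A(U)$, $|\phi|\le1$, and the normal jump of $\phi$ on $G_l\cap O_l'$ is at least $\frac12$. Fix $c>0$ such that
\begin{equation}\label{cchoice}
8c\le\beta,\qquad8c\big(\|\phi\|_{L^2}+\|e(\phi)\|_{L^2}\big)\le\delta .
\end{equation}

\emph{Step 2: Flat kernels.} Let $\theta\in(0,1)$ be small, depending only on $c$, $M$, and $d$, as specified in Step 3. Put
\[
K:=(-1,1)^{d-1}\times(-\theta,\theta),\qquad\rho(x):=\theta^{-1}\rho^0(x',x_d/\theta).
\]
Let $C_1$ be the constant of Theorem~\ref{thm:void} for $K$, $\rho$, $M$, and the tolerance $c$. Cover $\Gamma$ by open cylinders $W_1,\dots,W_m$ with the following property. Each $W_i$ lies in some $O_l'$ and, in suitably rotated coordinates, $G_l\cap W_i$ is a graph $\{x_d=\gamma_i(x')\}$ with $|\nabla\gamma_i|\le\theta$ and with $G_l^+$ above it. Next choose an open set $W\supset\Gamma$ so small that
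\begin{equation}\label{residual}
m\,C_1\,\hd\big((J_u\sm\Gamma)\cap W\big)\le\delta .
\end{equation}
Finally, take nonnegative functions $\chi_i\in C_c^\infty(W_i\cap W)$ such that $\chi:=\sum_i\chi_i\le1$ and $\chi=1$ near $\Gamma$.

\emph{Step 3: Approximation near the main part.} Fix $i$, use the coordinates of $W_i$, and write $G$ for the graph. Let $U^\pm$ be the parts of $W_i\cap W$ strictly above and below $G$. Theorem~\ref{thm:void} on $U^\pm$, with the data of Step 2, gives $u_\lambda^\pm$ and $\Sigma^\pm_\lambda$. Let $\tau:=20d\,\theta\lambda$, and let $W_i'\subset\subset W_i\cap W$ be a neighborhood of $\supp\chi_i$. If $\lambda$ is small and $x\in W_i'$ lies on or above $G$, then $x+\tau e_d+6\lambda\ol K\subset U^+$, because $|\nabla\gamma_i|\le\theta$. The same holds below $G$. We can therefore define on $W_i'$
\[
\hat u_\lambda(x):=\begin{cases}u_\lambda^+(x+\tau e_d)&\text{above }G,\\ u^-_\lambda(x-\tau e_d)&\text{below }G.\end{cases}
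\]
By \eqref{void3} and the continuity of translations, $\hat u_\lambda\to u$ and $e(\hat u_\lambda)\to e(u)$ in $L^2(W_i')$. Off $G$ we have $\Div^s\hat u_\lambda\ge0$.

Let $w:=u*\rho_\lambda$, where $u$ is now used on both sides of $G$. The upper unit normal $n$ of $G$ satisfies $|n-e_d|\le\theta$. By \eqref{void1}, for $\hd$-a.e.\ $x\in G\cap W_i'$,
\[
[\hat u_\lambda](x)\cdot n(x)\ge w_d(x+\tau e_d)-w_d(x-\tau e_d)-2c-2M\theta .
\]
For $j<d$ we have $\|\partial_j\rho_\lambda\|_{L^1}\le C_d/\lambda$, independently of $\theta$. Since $\Div^su\ge0$, it follows that
\[
\partial_dw_d=\Div w-\sum_{j<d}\partial_jw_j\ge-|\tr e(u)|*\rho_\lambda-C_dM/\lambda .
\]
We integrate this over the segment of length $2\tau$ and use $\rho_\lambda\le C_d\theta^{-1}\lambda^{-d}$. This gives
\[
[\hat u_\lambda](x)\cdot n(x)\ge-2c-C_dM\theta-m_\lambda(x),\qquad m_\lambda(x):=C_d\,\lambda^{1-d/2}\|e(u)\|_{L^2(B(x,21d\lambda))}.
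\]
We choose $\theta$ such that $C_dM\theta\le c$. The normal jump is then at least $-4c$ outside the set $H_\lambda:=\{x\in G\cap W_i'\colon m_\lambda(x)>c\}$.

Let $\vartheta_\lambda:=\min\{1,\dist(\cdot,H_\lambda)/\lambda\}$, with $\vartheta_\lambda:=1$ if $H_\lambda$ is empty. Take a maximal disjoint family of balls of radius $21d\lambda$ centered in $H_\lambda$. Each of them carries at least $c^2\lambda^{d-2}/C_d^2$ of the integral of $|e(u)|^2$, and their triples cover $\{\vartheta_\lambda<1\}$. Hence
\[
\int|\nabla\vartheta_\lambda|^2\dx\le\lambda^{-2}|\{\vartheta_\lambda<1\}|\le\frac{C_d}{c^2}\int_{\{\dist(\cdot,G\cap W_i')<21d\lambda\}}|e(u)|^2\dx\to0 .
\]
The function $u^i_\lambda:=\vartheta_\lambda\hat u_\lambda$ therefore satisfies, on $W_i'$,
\begin{equation}\label{patch}
|u^i_\lambda|\le M+c,\qquad\Div^su^i_\lambda\ge-4c\,\hd\mres G,\qquad u^i_\lambda\to u\ \text{ and }\ e(u^i_\lambda)\to e(u)\ \text{ in }L^2 .
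\end{equation}
Its jump set lies in the union of $G$ and of translates of $\Sigma_\lambda^\pm$. The sets $U^\pm$ are disjoint from each other and from $\Gamma$. So, by \eqref{void2} and \eqref{residual}, the limsup of $\hd(\Sigma^+_\lambda)+\hd(\Sigma_\lambda^-)$ is at most $\delta/m$.

\emph{Step 4: Gluing.} Let $u^0_\lambda$ be given by Theorem~\ref{thm:void} on $U\sm\Gamma$, with the kernel $\rho^0$ and the tolerance $\beta$. For small $\lambda$ it is defined near $\ol{U'}\cap\supp(1-\chi)$, and the limsup of the area of its elementary set is at most $C_0\delta$. On $U'$ we set
\[
u_{\delta,\lambda}:=(1-\chi)\,u^0_\lambda+\sum_{i=1}^m\chi_i\,u^i_\lambda+8c\,\phi .
\]
The singular divergence of the middle term is at least $-4c\sum_l\hd\mres(G_l\cap O_l')$. The last term compensates for this, and so $u_{\delta,\lambda}\in\A(U')$. By \eqref{void1}, \eqref{cchoice}, and \eqref{patch}, $|u_{\delta,\lambda}|\le M+2\beta$.

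As $\lambda\to0$, we have $u_{\delta,\lambda}\to u+8c\phi$ in $L^2(U')$. The strains converge as well, because the cut-off functions do not depend on $\lambda$ and their gradients sum to zero. The jump set lies in an elementary set $\Sigma_{\delta,\lambda}$, made of the sets $G_l\cap\supp\psi_l$ and of the sets found above, with
\[
\limsup_{\lambda\to0}\hd(\Sigma_{\delta,\lambda})\le\hd(J_u)+(2+C_0)\delta .
\]
Since $C_0$ does not depend on $\delta$, a diagonal argument and \eqref{cchoice} conclude the proof.
\end{proof}

\subsection{Boundary conditions}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Replacing $u$ by $(1-t)u+tg$ with $t>0$ small, we may assume that $\|u\|_\infty<M$. Let $\mu:=\hd\mres J_u$. Cover $\ol{\Omega'}$ by finitely many open balls $B_j$ with $\mu(\partial B_j)=0$, such that each $\ol{B_j}$ lies in a set $O_j$ as in \eqref{transversal}, with vector $\xi_j$. Put $A_j:=B_j\sm\bigcup_{i<j}B_i$ and $\varphi_j:=\chi_{A_j}*\varrho_r$. For small $r$, we have $\supp\varphi_j\subset O_j$ and $\sum_j\varphi_j=1$ near $\ol{\Omega'}$. For small $s>0$ define
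\[
u^{r,s}(x):=g(x)+\sum_j\varphi_j(x)\,(u-g)(x+s\xi_j).
\]
By \eqref{transversal} and compactness, $u^{r,s}$ is defined on a bounded open set $U\supset\ol{\Omega'}$ and equals $g$ near $N$. It belongs to $\A(U)$ and satisfies $\|u^{r,s}\|_\infty\le\|u\|_\infty+Cs<M$. As $s\to0$, we have $u^{r,s}\to u$ and $e(u^{r,s})\to e(u)$ in $L^2(\Omega')$. Moreover,
\[
\limsup_{r\to0}\,\limsup_{s\to0}\,\hd(J_{u^{r,s}})\le\limsup_{r\to0}\sum_j\mu(\supp\varphi_j)\le\sum_j\mu(\ol{A_j})=\hd(J_u).
\]
It is thus enough to approximate one function $\bar u:=u^{r,s}$.

Choose $\chi_0\in C_c^\infty(U;[0,1])$ that vanishes near $N$ and equals one near $\ol{\Omega'}\cap\supp(\bar u-g)$. Apply Proposition~\ref{prop:interior} to $\bar u$ on an open set $U'\subset\subset U$ that contains $\ol{\Omega'}\cup\supp\chi_0$, with $\beta$ so small that $\|\bar u\|_\infty+2\beta<M$. Call the result $\bar u_k$, $\bar\Sigma_k$. Near $\ol{\Omega'}$ we have $(1-\chi_0)\bar u=(1-\chi_0)g$. Hence
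\[
u_k:=\chi_0\bar u_k+(1-\chi_0)g,\qquad\Sigma_k:=\bar\Sigma_k\cap\supp\chi_0
\]
approximate $\bar u$ in the required sense.
\end{proof}

\section{Unbounded displacements: Proof of Theorem~\ref{thm:unbounded}}\label{sec:unbounded}

The proof of \eqref{liminf} uses only \eqref{voidlsc}, so the lower bound holds for sequences converging in measure. For the upper bound, we let the overlapping material flow along the crack and out of the body.

Let $B\supset\ol\Omega$ be an open ball. By \cite[Theorem~1.1]{CC}, every function in $GSBD^2(\Omega)$ is a limit in measure of functions in $SBV^2(\Omega;\R^d)\cap L^\infty$, with convergence of the strains in $L^2$ and of the areas of the jump sets. We extend such a function to $B$ by reflection, creating no jump on $\partial\Omega$. By \cite[Theorem~3.1]{CT}, the extension can be approximated in $L^1$, with convergence of the gradients in $L^2$, by bounded functions whose jump sets are essentially closed and polyhedral. In this approximation, the limsup of the jump area in $\ol\Omega$ does not exceed that of the limit. It therefore suffices to consider $u\in SBV^2(B;\R^d)\cap L^\infty$ with $J_u\subset S:=S_1\cup\dots\cup S_m$, where the $S_l$ are closed $(d-1)$-simplices. We have to bound the $\Gamma$-limsup at $(u,1)$ by $\int_\Omega Q(e(u))\dx+\hd(S\cap\ol\Omega)$.

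Fix $\delta>0$, and let $\Pi_l$ be the hyperplane that contains $S_l$. Since $d\ge3$, a segment is $\hd$-negligible. So there is a bounded connected Lipschitz domain $D_l\subset\Pi_l$ with
\[
S_l\subset D_l,\qquad D_l\not\subset\ol B,\qquad\hd(\ol{D_l}\sm S_l)\le\delta/m .
\]
Choose $c_l>0$ such that $f_l:=2\|u\|_\infty\chi_{S_l}-c_l\chi_{D_l\sm\ol B}$ has zero mean on $D_l$. By Bogovski\u{\i}'s theorem \cite[Theorem~III.3.1]{Gal}, there is a field $q_l\in W_0^{1,d}(D_l)$, tangent to $\Pi_l$, whose divergence in $\Pi_l$ is $f_l$. It is bounded, by Sobolev embedding in dimension $d-1$. The vector measure $q:=\sum_lq_l\,\hd\mres D_l$ then satisfies
\[
\Div^su+\Div q\ge0\qquad\text{in }B .
\]
Let $\Sigma$ be the intersection of $\bigcup_l\ol{D_l}$ with a closed neighborhood of $\ol\Omega$, taken so small that $\hd(\Sigma)\le\hd(S\cap\ol\Omega)+2\delta$.

Choose $\tau=\tau_\eps>0$ with $\tau/\eps\to0$ and $\eta_\eps/\tau^3\to0$. Set $u_\eps:=(u+q)*\varrho_\tau$, and define $v_\eps$ and $T_\eps$ as in Step~2 of the proof of Theorem~\ref{thm:main}. With $f_\eps:=e(u)*\varrho_\tau$, we have $u_\eps=u*\varrho_\tau$ and $e(u_\eps)=f_\eps$ on $\Omega\sm T_\eps$. In particular, $u_\eps\to u$ in measure. On $\Omega$ we have $\Div u_\eps\ge\tr f_\eps$ and $|\nabla u_\eps|\le C\tau^{-2}$. The estimates of that step therefore apply, with $C\eta_\eps/\tau^3$ in place of $C\eta_\eps/\tau$ in \eqref{core}. They give
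\[
\limsup_{\eps\to0}F_\eps(u_\eps,v_\eps)\le\int_\Omega Q(e(u))\dx+\hd(S\cap\ol\Omega)+2\delta .
\]
As $\delta$ is arbitrary, the proof is complete. \qed

\end{document}
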